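\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The Novikov--Bott inequalities]
{A finite-dimensional proof of the Novikov--Bott inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequalities of Braverman and Farber for a
closed 1-form with Bott non-degenerate zeros and an arbitrary flat vector
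bundle. We write the Novikov deformation in the \v{C}ech complex of a
finite cover by small balls. In suitable bases the differential has a
limit, and this limit computes the cohomology of the critical set. The
inequalities then say that the rank of a matrix cannot increase in a limit.

All real cohomology classes are treated at once. The proof uses no spectral
theory, gradient flow or rational approximation, and it does not assume the
Morse inequalities for functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{The Novikov--Bott inequalities}
Let $\omega$ be a closed real 1-form on a closed smooth manifold $M$ of
dimension $n\ge1$, and let $\xi\in H^1(M,\RR)$ be its class. When the zeros
of $\omega$ are non-degenerate, Novikov \cite{No} bounded their number from
below in terms of $\xi$. For exact forms, Bott \cite{Bo} had earlier
extended the Morse inequalities to zeros which fill out submanifolds.
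Braverman and Farber \cite{BF} found a common generalization, with
coefficients in a flat vector bundle. We derive their theorem from
elementary convexity and linear algebra.

\subsection{Formulation of the result}
Let $(\F,\nabla)$ be a flat complex vector bundle over $M$. For $t\in\RR$,
write $\F_t$ for the same bundle with the flat connection $\nabla+t\omega$.
We use singular cohomology with coefficients in the local system of flat
sections; on a manifold it agrees with de Rham cohomology. The dimension of
$H^p(M,\F_t)$ has the same value for all but finitely many $t$ (this is
reproved in Section~\ref{S:proof}). That value is the \emph{Novikov number}
$\beta_p(\xi,\F)$, and we put
\[
  \calN_{\xi,\F}(\lambda)=\sum_p\lambda^p\beta_p(\xi,\F).
\]

Assume that $\omega$ is \emph{non-degenerate in the sense of Bott}: its zero
set $C$ is a submanifold, and the Hessian of a local primitive of $\omega$
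is non-degenerate on the normal bundle $\nu$ of $C$. Then
$\nu=\nu^+\oplus\nu^-$, with the Hessian positive on $\nu^+$ and negative on
$\nu^-$. For a connected component $Z$ of $C$, let $\ind(Z)$ be the rank and
$o(Z)$ the orientation bundle of $\nu^-|_Z$. Put
\[
  \calM_{\omega,\F}(\lambda)=\sum_Z\sum_p\lambda^{\ind(Z)+p}
       \dim H^p\bigl(Z,\F|_Z\otimes o(Z)\bigr).
\]

\begin{Thm}[Braverman--Farber]\label{T:main}
Under these assumptions,
\[
  \calM_{\omega,\F}(\lambda)-\calN_{\xi,\F}(\lambda)
       =(1+\lambda)\,\calQ(\lambda)
\]
for some polynomial $\calQ$ whose coefficients are non-negative integers.
\end{Thm}

The case $\xi=0$ gives the inequalities of Bott, and the case of isolated
zeros and trivial $\F$ gives those of Novikov. Neither is used below.

\subsection{The method of the proof}
Cover $M$ by finitely many small closed balls. Over an intersection $U_I$ of
these balls, the flat sections of $\F_t$ have the form $e^{-t\varphi_I}s$,
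where $\varphi_I$ is a primitive of $\omega$ and $s$ is a flat section of
$\F$.

Suppose first that $\omega$ has no zeros, and normalize $\varphi_I$ so that
its minimum on $U_I$ is $0$. Passing to a smaller set can only raise a
minimum. Hence the entries of the \v{C}ech differential are constant
multiples of exponentials $e^{-ta}$ with $a\ge0$, and they converge as
$t\to+\infty$. The limit links two simplices only if they have the same
minimum point $x$. By convexity, being the minimum point is a local
condition, so it is unaffected by adding or deleting a ball which contains
$x$ in its interior. The simplices therefore cancel in pairs.

In general we first flatten the primitives, making them constant on a
neighborhood of $C$. The same cancellation takes place outside this
neighborhood. The remaining simplices compute the cohomology of the Thom
space of $\nu^-$, whose Poincar\'e polynomial is $\calM_{\omega,\F}$.

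\subsection{Earlier proofs and sources}
The proof in \cite{BF} estimates the small eigenvalues of Bismut's version
\cite{Bi} of the Witten Laplacian \cite{Wi}. Braverman and Silantyev
\cite{BS} simplified the local analysis and allowed more degenerate zeros,
again by spectral methods. Fan and Jost \cite{FJ} approach Novikov
inequalities through the Conley index.

The closest predecessor, and the simplest proof known to us, is the
topological one of Farber \cite[\S\S2--4, 6]{F1}; see also
\cite[Ch.~5]{F2}. For integral $\xi$, he represents $\omega$ by a map to the
circle and cuts $M$ along a regular fiber. He constructs a polynomial family
of complexes whose singular limit computes the relative homology of the
resulting cobordism, and then applies Bott's inequalities to that cobordism.
An irrational class requires a further argument, such as approximation by
rational classes and a comparison of their Novikov numbers.

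We take from Farber the idea of comparing ranks with a singular limit. Our
limit, however, computes $\calM_{\omega,\F}$ itself, and it exists for every
real class. This removes the reduction to integral classes, the cutting, and
the appeal to Bott's theorem with its flows and handle attachments. The
results we quote, the generalized Morse lemma, the Thom isomorphism and the
Mayer--Vietoris principle, are stated where they are used.

Some other ingredients have precedents. Forman \cite{Fo1,Fo2} studied
exponential deformations of a finite complex, starting from a combinatorial
Morse function or 1-form. Collapsing a nerve of convex sets by means of an
extremal problem goes back to Wegner \cite{We}, and our pairing resembles
that of Bauer and Edelsbrunner \cite{BE}. The functions $f\pm\chi$ below
are modeled on the auxiliary function in \cite[\S3]{Mi}. What we add is the
combination of the flattening with a cover adapted to it, which makes these
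combinatorial ideas apply directly to a smooth form.

\subsection{Contents}
In Section~\ref{S:local} we flatten the primitives near $C$. In
Section~\ref{S:cover} we choose the cover. In Section~\ref{S:cech} we
construct the deformed complex and compute its limit. In
Section~\ref{S:proof} we deduce Theorem~\ref{T:main}.

\section{A neighborhood of the critical set}\label{S:local}

\subsection{The pair $(A,B)$}
By the generalized Morse lemma (\cite[Ch.~6]{Hi}, \cite[\S2.6]{Ni}), there
are a Euclidean metric on $\nu$ with $\nu^+\perp\nu^-$, and an
identification of an open neighborhood $N$ of $C$ with a disc bundle
$\{y\in\nu:|y|<R\}$, such that
\[
   \omega|_N=df,\qquad f(y)=|y^+|^2-|y^-|^2 .
\]
Choose a smooth function $\kappa\ge0$ on $[0,\infty)$ with $\kappa(0)>0$ and
$|\kappa'|<1$, vanishing on $[R^2/2,\infty)$. Put $\chi(y)=\kappa(|y|^2)$.
The support $S$ of $\chi$ is a compact subset of $N$. Since $|\kappa'|<1$,
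both functions $f\pm\chi$ have positive derivative with respect to $|y^+|^2$
and negative derivative with respect to $|y^-|^2$. Hence
\begin{equation}\label{E:chi}
   |f|<\chi\ \text{ on } C,\qquad d(f\pm\chi)\ne0\ \text{ on } N\setminus C .
\end{equation}
Define subsets of $N$ by
\[
   A=\{f-\chi<0\},\qquad B=\{f+\chi<0\},\qquad D=A\setminus B .
\]
Then $B\subset A$, the set $D$ is a neighborhood of $C$, and $D\subset S$.

\begin{Lem}\label{L:thom}
$\sum_p\lambda^p\dim H^p(A,B;\F)=\calM_{\omega,\F}(\lambda)$.
\end{Lem}

\begin{proof}
Shrinking $y^+$ to $0$ does not increase $f\pm\chi$. It therefore
deformation retracts $(A,B)$ onto $(A\cap\nu^-,B\cap\nu^-)$. On
$W=N\cap\nu^-$ the function $f-\chi$ is negative, while $f+\chi$ decreases
strictly with $|y|$ and changes sign at some $|y|=R_0\in(0,R)$. So
$A\cap\nu^-=W$, and $B\cap\nu^-=\{y\in W:|y|>R_0\}$ is included in
$W\setminus C$ by a homotopy equivalence. The lemma now follows from the
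Thom isomorphism
\[
  H^p(W,W\setminus C;\F)\cong
     \bigoplus_Z H^{p-\ind(Z)}\bigl(Z,\F|_Z\otimes o(Z)\bigr).\qedhere
\]
\end{proof}

\subsection{Heights}
Let $h=\max\bigl(-\chi,\min(f,\chi)\bigr)$ on $N$ and $h=0$ elsewhere. This
is a continuous function on $M$, supported in $S$. A \emph{height} on a set
$U\subset M$ is a function $(\varphi-h)|_U$, where $\varphi$ is a primitive
of $\omega$ on a neighborhood of $U$. Two heights on a connected set differ
by a constant.

Away from $S$ a height is simply a primitive. On $N$ we have the height
\begin{equation}\label{E:g}
  g=f-h=\begin{cases}
      f+\chi<0 &\text{on } B,\\
      0        &\text{on } D,\\
      f-\chi\ge0 &\text{on } N\setminus A.
  \end{cases}
\end{equation}
Although $g$ is constant near $C$, each of its sublevel sets is a sublevel
set of one of two smooth functions:
\begin{equation}\label{E:sub}
  \{g\le c\}=\begin{cases}
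      \{f+\chi\le c\} &\text{if } c<0,\\
      \{f-\chi\le c\} &\text{if } c\ge0.
  \end{cases}
\end{equation}

\section{A cover by small balls}\label{S:cover}

Embed $M$ in a Euclidean space. By a \emph{ball} we mean a set
$\{y\in M:\|y-z\|\le r\}$ with $z\in M$ and $r>0$. Interiors are taken in
$M$.

\begin{Lem}\label{L:convex}
Let $u$ be a smooth function near $x\in M$ with $du(x)\ne0$. Every
sufficiently small neighborhood $O$ of $x$ has the following property. If
$U$ is a non-empty finite intersection of balls contained in $O$, then
\begin{enumerate}
\item[(i)] each of the sets $U$, $U\cap\{u<c\}$, $U\cap\{u\le c\}$, where
  $c\in\RR$, is contractible or empty;
\item[(ii)] $u|_U$ has exactly one minimum point, and this is not an
  interior point of $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a local parametrization $\psi$ of $M$ with $\psi(0)=x$ and
$u(\psi(v))=u(x)+v_1$. The Hessian in $v$ of
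$q_w(v)=\|\psi(v)-\psi(w)\|^2$ at $v=w=0$ is
$\bigl(2\langle\partial_i\psi,\partial_j\psi\rangle\bigr)$, which is
positive definite. By continuity it is positive definite for all $v,w$ in a
small open disc $V$ about $0$. Let $O\subset\psi(V)$.

In these coordinates a ball contained in $O$ is a sublevel set of a strictly
convex function $q_w$ on $V$. So $U$ is compact and convex, and the midpoint
of two distinct points of $U$ is interior to $U$. Since $u$ is affine, the
sets in (i) are convex. Since $u$ is not constant, it has no minimum at an
interior point, and hence cannot have two minimum points.
\end{proof}

\begin{Def}
Given balls $U_1,\dots,U_m$, a \emph{simplex} is a non-empty set
$I\subset\{1,\dots,m\}$ such that $U_I=\bigcap_{i\in I}U_i$ is non-empty. We
call $I$ \emph{critical} if $U_I$ meets $A$ but not $B$, and \emph{regular}
otherwise.
\end{Def}

\begin{Lem}\label{L:cover}
There are balls $U_1,\dots,U_m$, whose interiors cover $M$, such that for
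every simplex $I$:
\begin{enumerate}
\item[(a)] $U_I$ is contractible and carries a height, all of whose
  non-empty closed sublevel sets are connected;
\item[(b)] if $I$ is critical, then $U_I\subset N$ and $U_I\cap A$ is
  contractible;
\item[(c)] if $I$ is regular, then $U_I\cap A$ and $U_I\cap B$ are equal or
  are both contractible;
\item[(d)] if $I$ is regular, then the height on $U_I$ has exactly one
  minimum point, which lies neither in $D$ nor in the interior of $U_I$.
\end{enumerate}
\end{Lem}

\begin{proof}
Using \eqref{E:chi}, give each $x\in M$ an open neighborhood $O_x$ as
follows.
\begin{enumerate}
\item If $x\notin S$, let $O_x$ be disjoint from $S$ and satisfy
  Lemma~\ref{L:convex} for a local primitive of $\omega$.
\item If $x\in C$, let $O_x$ lie in $D$ and satisfy Lemma~\ref{L:convex} for
  some coordinate function.
\item If $x\in S\setminus C$, let $O_x$ lie in $N$ and satisfy
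  Lemma~\ref{L:convex} for both $f+\chi$ and $f-\chi$.
\end{enumerate}
By compactness, there is $r>0$ such that every ball of radius $2r$ lies in
some $O_x$. Take finitely many balls $U_i$ of radius $r$ whose interiors
cover $M$. For a simplex $I$, the balls $U_i$ with $i\in I$ have a common
point, so they all lie in one $O_x$. In particular $U_I$ is contractible.

In case (1) we have $U_I\cap A=U_I\cap B$, so $I$ is regular and (c) holds.
The height is a primitive of $\omega$, so (i) and (ii) give (a) and (d).

In case (2), $I$ is critical, $U_I\cap A=U_I$, and the height is constant.

In case (3), statements (a), (b) and (c) follow from (i), from
\eqref{E:sub}, and from the definitions of $A$ and $B$. For (d), let $I$ be
regular and use \eqref{E:g}. If $U_I$ meets $B$, the minimum points of $g$
on $U_I$ are those of $f+\chi$, and they lie in $B$. Otherwise $U_I$ misses
$A$, and $g=f-\chi$ on $U_I$. In either case (ii) applies.
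\end{proof}

\section{The deformed \v{C}ech complex}\label{S:cech}

\subsection{The Mayer--Vietoris principle}\label{SS:MV}
Fix the cover of Lemma~\ref{L:cover}. We recall a standard fact, cf.\
\cite[\S\S8, 15]{BT}.

\emph{Let $Y\subset X\subset M$ and let $\E$ be a local system on $M$.
Suppose that $H^q(U_I\cap X,U_I\cap Y;\E)=0$ for all $I$ and all $q>0$. Then
$H^\bullet(X,Y;\E)$ is the cohomology of the \v{C}ech complex whose $p$-th
term is $\bigoplus_{|I|=p+1}H^0(U_I\cap X,U_I\cap Y;\E)$.}

Indeed, form the double complex of singular cochains of the pairs
$(U_I\cap X,U_I\cap Y)$. By hypothesis, its cohomology in the singular
direction is the complex just described. The sets $I$ for which $U_I$
contains a given singular simplex are all the non-empty subsets of one
finite set. So the cohomology in the \v{C}ech direction sits in degree $0$,
where it consists of the relative cochains on singular simplices lying in
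some $U_i$. These compute $H^\bullet(X,Y;\E)$ by barycentric subdivision,
because the interiors of the $U_i$ cover $M$.

\subsection{The deformation}
For each simplex $I$, let $g_I=\varphi_I-h$ be the height on $U_I$ whose
minimum is $0$. If $I\subset J$, then on $U_J$ we have
\begin{equation}\label{E:a}
   \varphi_I-\varphi_J=g_I-g_J=a_{IJ},\qquad\text{where}\quad
   a_{IJ}=\min_{U_J}g_I\ge0 .
\end{equation}
Let $\F(U_I)$ be the space of flat sections of $\F$ over $U_I$, and put
\[
   K^p=\bigoplus_{|I|=p+1}\F(U_I).
\]
These spaces are finite-dimensional. All restriction maps
$\F(U_I)\to\F(U_J)$ are isomorphisms, since the $U_I$ are contractible.

The map $s\mapsto e^{-t\varphi_I}s$ identifies $\F(U_I)$ with the space of
flat sections of $\F_t$ over $U_I$. By \eqref{E:a}, it turns the \v{C}ech
differential of $\F_t$ into the operator $\delta_t:K^p\to K^{p+1}$ given by
\begin{equation}\label{E:delta}
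   (\delta_ts)_J=\sum_{I\subset J,\ |I|=p+1}
       \varepsilon_{IJ}\,e^{-ta_{IJ}}\,s_I|_{U_J},
\end{equation}
where $\varepsilon_{IJ}=\pm1$ are the usual signs. Subsection~\ref{SS:MV},
applied to $(M,\emptyset)$, gives
\begin{equation}\label{E:Ht}
   H^\bullet(K,\delta_t)\cong H^\bullet(M,\F_t),\qquad t\in\RR .
\end{equation}
Since $a_{IJ}\ge0$, the limit $\delta_\infty=\lim_{t\to+\infty}\delta_t$
exists, and $\delta_\infty^2=0$. It consists of the terms of \eqref{E:delta}
with $a_{IJ}=0$.

\begin{Prop}\label{P:limit}
$H^\bullet(K,\delta_\infty)\cong H^\bullet(A,B;\F)$.
\end{Prop}

\begin{proof}
We show that the regular simplices span an acyclic subcomplex, and then
identify the quotient.

\emph{Regular simplices.} For $x\in M\setminus D$, let $\Sigma_x$ be the set
of simplices $I$ such that $x$ is the only zero of $g_I$. By (d), each
regular simplex lies in exactly one $\Sigma_x$. If $I$ is critical, then
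$g_I=g|_{U_I}$ by (b) and \eqref{E:g}. This function vanishes on the
non-empty set $U_I\cap D$, so $I$ lies in no $\Sigma_x$.

For $I\in\Sigma_x$ and a simplex $J\supset I$, formula \eqref{E:a} shows
that
\begin{equation}\label{E:iff}
   a_{IJ}=0\iff x\in U_J\iff J\in\Sigma_x .
\end{equation}
Hence $K_x=\bigoplus_{I\in\Sigma_x}\F(U_I)$ is a subcomplex of
$(K,\delta_\infty)$.

Fix $i$ such that $x$ is interior to $U_i$. We claim that
$I\mapsto I\cup\{i\}$ is a bijection from the members of $\Sigma_x$ not
containing $i$ to those containing $i$. It maps into $\Sigma_x$ by
\eqref{E:iff}. Conversely, let $i\in J\in\Sigma_x$ and put
$I=J\setminus\{i\}$. By (d), $x$ is not interior to $U_J$, so
$I\ne\emptyset$. The set
\[
   T=\{y\in U_I:\ g_I(y)\le g_I(x)\}
\]
is connected by (a). Since $x$ is the only minimum point of $g_I$ on
$U_J=U_I\cap U_i$, the set $T$ meets the neighborhood $U_i$ of $x$ only in
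$x$. Therefore $T=\{x\}$, which means that $I\in\Sigma_x$. This proves the
claim.

If $s\in K_x$ has no components at simplices containing $i$, then
\[
   (\delta_\infty s)_{I\cup\{i\}}=\pm\,s_I|_{U_{I\cup\{i\}}}
   \qquad(i\notin I\in\Sigma_x),
\]
and these restriction maps are isomorphisms. So, by the claim, we can
subtract a coboundary from any cocycle of $K_x$ to remove its components at
simplices containing $i$. The same formula shows that the remaining cocycle
is zero. Thus $K_x$ is acyclic.

\emph{Critical simplices.} It follows that $(K,\delta_\infty)$ has the same
cohomology as the quotient $K/\bigoplus_xK_x$, which is the sum of the
spaces $\F(U_I)$ over the critical $I$. If $I\subset J$ are both critical,
then $g_I$ and $g_J$ are restrictions of $g$, so $a_{IJ}=0$. Hence the
quotient carries the ordinary \v{C}ech differential.

On the other hand, $H^\bullet(U_I\cap A,U_I\cap B;\F)$ vanishes for regular
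$I$, by (c). For critical $I$ it is concentrated in degree $0$, where
restriction identifies it with $\F(U_I)$, by (b). So the quotient is the
\v{C}ech complex of Subsection~\ref{SS:MV} for the pair $(A,B)$, and its
cohomology is $H^\bullet(A,B;\F)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

For every $t\in\RR\cup\{\infty\}$, the rank--nullity formula gives
\begin{equation}\label{E:rank}
  \sum_p\lambda^p\dim H^p(K,\delta_t)=\sum_p\lambda^p\dim K^p
     -(1+\lambda)\sum_p\lambda^p\rk(\delta_t|_{K^p}).
\end{equation}
Let $r_p$ be the maximum of $\rk(\delta_t|_{K^p})$ over $t\in\RR$.

By \eqref{E:delta}, each minor of $\delta_t|_{K^p}$ is a finite linear
combination of real exponentials in $t$. Unless it vanishes identically, it
has only finitely many real zeros, because it is analytic and one term
dominates at each end of $\RR$. So for all but finitely many $t\in\RR$ we
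have $\rk(\delta_t|_{K^p})=r_p$ for every $p$. By \eqref{E:Ht} and
\eqref{E:rank}, the Novikov numbers are well defined, and for such $t$ the
left side of \eqref{E:rank} is $\calN_{\xi,\F}(\lambda)$.

For $t=\infty$ the left side is $\calM_{\omega,\F}(\lambda)$, by
Proposition~\ref{P:limit} and Lemma~\ref{L:thom}. Subtracting, we obtain
\[
  \calM_{\omega,\F}(\lambda)-\calN_{\xi,\F}(\lambda)
    =(1+\lambda)\sum_p\lambda^p\bigl(r_p-\rk(\delta_\infty|_{K^p})\bigr).
\]
A minor which vanishes for all real $t$ also vanishes in the limit. Hence
$\rk(\delta_\infty|_{K^p})\le r_p$ for every $p$, and the theorem is
proved. \qed

\begin{Rem}
Bott's condition was used only to obtain \eqref{E:chi} and
Lemma~\ref{L:thom}. Suppose merely that $\omega=df$ on an open neighborhood
$N$ of its zero set $C$, with $f|_C=0$. Then \eqref{E:chi} holds if $\chi$
is a small positive multiple of a non-negative cut-off function which has
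compact support in $N$ and equals $1$ near $C$. The same proof shows that
$H^\bullet(A,B;\F)$ is finite-dimensional, and that Theorem~\ref{T:main}
holds with its Poincar\'e polynomial in place of $\calM_{\omega,\F}$. For
other results on degenerate zeros, see \cite{BS,FJ}.
\end{Rem}

\end{document}
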